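\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\1}{\mathbf 1}

\title{Sharp Upper Tails and Brownian Networks in the Directed Landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finitely many passage times of the directed landscape become large by planting an optimal network of line segments. We go beyond this large deviation statement, for arbitrary starting and ending points, whenever the optimal network is nondegenerate. The joint tail probability is asymptotic to an explicit Gaussian integral over deformations of the network, multiplied by a constant determined by its vertices. Under the conditioning, the geodesics converge to a network of Brownian bridges whose branch points fluctuate in space and time. The overshoots become independent exponentials, and the landscape near each vertex converges in total variation to a field that depends only on the type of the vertex. We compute the constants at endpoints, branch points and crossings. The proof rests on the fact that every edge carries two independent copies of the Brownian $V$-profile which underlies the KPZ upper-tail field.
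\end{abstract}

\maketitle

\section{Introduction}

The directed landscape $\cL(x,s;y,t)$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV22} is the random directed metric that arises as the scaling limit of last-passage models in the Kardar--Parisi--Zhang class. Its passage times from one point form the narrow-wedge KPZ fixed point of \cite{MQR21}. Passage times from different points carry more information, since they record how geodesics merge, split and cross.

The effect of forcing one passage time to be large is understood in detail. Basu and Ganguly \cite{BG23} showed that the geodesic of exponential last-passage percolation becomes diffusive. In the landscape, Liu \cite{Liu22} and Liu and Wang \cite{LW24} obtained Gaussian limits for the geodesic and the height, and Ganguly, Hegde and Zhang \cite{GHZ25} proved that the geodesic converges to a Brownian bridge. Liu and Zhang \cite{LZ25} found the upper-tail field at the microscopic scale around the endpoint. Zhang \cite{Zha26} identified its grounded positive-time part with the KPZ fixed point started from the profile $B_{\mathrm{ts}}(2x)-2|x|$, where $B_{\mathrm{ts}}$ is a two-sided Brownian motion. Fluctuations away from the geodesic are studied in \cite{BCT25,BT26,LLY26}.

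For several passage times, the general theory stops at the exponential scale. Das, Dauvergne and Vir\'ag \cite{DDV24} proved a large deviation principle for the whole metric, and showed that finitely many upper-tail constraints are met by planting a network of line segments. For a common starting point, two-point estimates appear in \cite{GH22}, and optimal trees and limit shapes in \cite{Tsa23,Lin23,LT25,DT24}. To our knowledge, the order of the probability and the fluctuations of the network were not known for different starting points, except where shift invariance reduces the probability to the case of a common starting point.

In this paper we determine both. The answer resembles a Feynman rule. Each edge of the network contributes two heat kernels, each vertex contributes a constant, and one integrates over the positions of the vertices. The same decomposition gives the conditional law of the geodesics and produces an analogue of the upper-tail field at every vertex. No formula for the joint law of the passage times is used.

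\subsection{Main results}

Fix $n\ge1$, real numbers $a_i$, and points $p_i,q_i\in\R^2$, called \emph{terminals}, with $q_i$ later than $p_i$. Let $\gamma_i$ be the geodesic from $Tp_i$ to $Tq_i$, and set
\[
A_T=\{\cL(Tp_i;Tq_i)\ge Ta_i,\ 1\le i\le n\}.
\]
By $1{:}2{:}3$ scaling, this is the event of \cite[Proposition~2.1]{DDV24} with $T=\varepsilon^{-3/2}$.

For a vector $z=(\Delta,\tau,w)$ of displacement, duration and weight, put $P_\xi(z)=w+2\xi\Delta-\xi^2\tau$. If $\tau>0$, its cost is
\begin{equation}\label{eq:cost}
I(z)=\frac43\tau\rho_+^{3/2}=\int_\R P_\xi(z)_+\,d\xi,
\qquad \rho=\frac w\tau+\frac{\Delta^2}{\tau^2}.
\end{equation}
When $\rho>0$, we call $m=2\sqrt\rho$ the \emph{mass} and $\nu=\Delta/\tau$ the \emph{velocity}. Then $P_\xi(z)\ge0$ exactly on the interval $J=[\nu-m/2,\nu+m/2]$.

A \emph{network} $N$ is a finite directed graph with vertices placed in $\R^2$, real weights on its edges, and $n$ directed paths, called \emph{routes}, that cover all edges. Edges go forward in time and route $i$ joins $p_i$ to $q_i$. The \emph{trace} of a route is the polygonal path through its vertices. We write $z_e=(\Delta_e,\tau_e,w_e)$ for the vector of an edge, and $e\in i$ if route $i$ uses $e$. Set
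\[
I(N)=\sum_eI(z_e),\qquad W_i(N)=\sum_{e\in i}w_e .
\]
A network is \emph{feasible} if $W_i(N)\ge a_i$ for all $i$, and $I_*$ is the infimum of $I(N)$ over feasible networks.

Geodesics produce networks of a special kind. Take continuous paths from $p_i$ to $q_i$ whose pairwise intersections are connected or empty. Their \emph{junctions} are the terminals and the endpoints of these intersections. Cutting the paths at the junctions gives the \emph{junction graph}, whose edges we call \emph{arcs}. Cutting further at the times of all terminals, and assigning arbitrary weights, gives a \emph{drawn network}.

\begin{definition}\label{def:nd}
The data are \emph{nondegenerate} if there is a feasible network $N_*$ of cost $I_*$ which is the junction graph of its own traces $\Gamma_1,\dots,\Gamma_n$, has $\rho>0$ on every edge, and satisfies the following.
\begin{enumerate}[label=(N\arabic*)]
\item $W_i(N_*)=a_i$ for all $i$, the route--edge incidence matrix has rank $n$, and there are $\theta_i>0$ such that every edge has mass $m_e=\sum_{i:\,e\in i}\theta_i$.
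\item Every feasible network of cost $I_*$ has traces $\Gamma_1,\dots,\Gamma_n$.
\item There is $C$ with the following property. If $N$ is a feasible drawn network and $\delta=I(N)-I_*\le1/C$, then its junctions split into clusters $\cC_v$ of diameter at most $C\delta$, indexed by the vertices of $N_*$, with $v\in\cC_v$ for terminals. Collapsing each cluster, together with the arcs inside it, turns the junction graph of $N$ and its routes into those of $N_*$.
\end{enumerate}
\end{definition}

These are conditions on a deterministic finite-dimensional problem. The first says that the Lagrange multipliers are positive and unique, and the second that the minimizer is unique. The third says that resolving a vertex into a small network has a cost proportional to its size.

From now on $m_e,\nu_e,J_e,\tau_e$ refer to $N_*$. Let $N_*$ have $E$ edges and $V$ \emph{free}, that is non-terminal, vertices. The \emph{type} of a vertex records whether it is free, the masses and velocities of its incoming and outgoing edges, and the total multiplier of the routes that traverse it, start or end there in each possible way.

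A \emph{deformation} $h$ consists of a displacement $(x_v,t_v)\in\R^2$ of each free vertex and an increment $\omega_e\in\R$ of each weight. Terminals are not displaced. Let $z_e(h)$ be the resulting change of $z_e$, let $W_i(h)=\sum_{e\in i}\omega_e$, and let $P_e^\pm=P_{\nu_e\pm m_e/2}$. With $\varphi_a$ the centered Gaussian density of variance $a$, define
\begin{equation}\label{eq:g}
g(h)=\prod_e\frac1{m_e}\,\varphi_{m_e\tau_e}\bigl(P_e^+(z_e(h))\bigr)\,\varphi_{m_e\tau_e}\bigl(P_e^-(z_e(h))\bigr),
\qquad
\cZ=\int g(h)\,\delta_0(W(h))\,dh .
\end{equation}
This Gaussian integral is finite by Lemma~\ref{lem:inj}.

\begin{theorem}[Sharp asymptotics]\label{thm:sharp}
For nondegenerate data there are $c>0$ and a constant $\kappa\in(0,\infty)$, which depends only on the types of the vertices of $N_*$, such that
\[
\Pp(A_T)=\bigl(1+O(T^{-c})\bigr)\,\frac{\kappa\,\cZ}{\theta_1\cdots\theta_n}\,T^{V-(E+n)/2}\,e^{-TI_*}.
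\]
\end{theorem}

For a free vertex $v$, let $Z_v$ be the earliest junction of $\gamma_1,\dots,\gamma_n$ within distance $T^{0.6}$ of $Tv$, taking the leftmost in case of a tie. If there is none, or if $v$ is a terminal, set $Z_v=Tv$. Let $\cL^{v,R}$ be the landscape restricted to paths in the open disc of radius $R$ about $Z_v$, translated to the origin.

\begin{theorem}[Conditional limit]\label{thm:limit}
For nondegenerate data, the following hold jointly under $\Pp(\,\cdot\mid A_T)$ as $T\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item The overshoots $\cL(Tp_i;Tq_i)-Ta_i$ converge to independent exponential variables with rates $\theta_i$.
\item The vectors $T^{-1/2}(Z_v-Tv)$ converge to the displacements $(x_v,t_v)$ of a Gaussian deformation $h$ with law $\cZ^{-1}g(h)\delta_0(W(h))\,dh$. For $e=(v,v')\in i$ and $t$ in the open time interval of $e$,
\[
T^{-1/2}\bigl(\gamma_i(Tt)-T\Gamma_i(t)\bigr)\Longrightarrow X_e(t)
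\]
in finite-dimensional distributions. Given $h$, the $X_e$ are independent Brownian bridges with variance rate $1/(2m_e)$, from $x_v-\nu_et_v$ to $x_{v'}-\nu_et_{v'}$.
\item For each $v$ and $R$, the law of $\cL^{v,R}$ converges in total variation to a law that depends only on $R$ and the type of $v$.
\end{enumerate}
The limits in \textup{(a)}, in \textup{(b)}, and at the different vertices in \textup{(c)} are independent.
\end{theorem}

For $n=1$, part (b) is the finite-dimensional form of the theorem of \cite{GHZ25}. By part (c), the environment at an endpoint with a single edge is always that of the one-point problem studied in \cite{LZ25,Zha26}, while branch points and crossings carry fields of their own.

We next make $\kappa$ explicit. A \emph{leaf} is a terminal with one edge. A \emph{$Y$-vertex} is a free vertex with three edges. An \emph{$X$-vertex} is a free vertex where two groups of routes cross without changing mass or velocity, and where their intervals $J_1,J_2$ are disjoint. We call $N_*$ \emph{regular} if it has only these three kinds of vertices.

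\begin{theorem}[Vertex constants]\label{thm:regular}
If $N_*$ is regular, then \textup{(N3)} follows from the other conditions of Definition~\ref{def:nd}, and $\kappa=\prod_v\kappa_v$. Here $\kappa_v=1$ at a leaf, and
\[
\kappa_v=2m_1^2m_2^2(m_1+m_2)
\]
at a $Y$-vertex where masses $m_1,m_2$ merge or separate. At an $X$-vertex,
\[
\kappa_v=4m_1^2m_2^2\,|\nu_1-\nu_2|\,\Theta_{12},
\qquad
\Theta_{12}=\frac{4(\nu_1-\nu_2)^2-(m_1-m_2)^2}{4(\nu_1-\nu_2)^2-(m_1+m_2)^2}.
\]
\end{theorem}

At a $Y$-vertex the two smaller intervals are adjacent and their union is the third, see \eqref{eq:merge} and \eqref{eq:lagrange}. This is Miles' resonance condition for line solitons of the KP equation, and $\Theta_{12}$ is their phase-shift coefficient \cite{Mil77,Kod10}. The KP equation governs the one-point laws of the KPZ fixed point \cite{QR22}, but it plays no role in our proofs.

We give two applications in which nondegeneracy is verified. The first covers an open set of data for every $n$, with arbitrary starting and ending times.

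\begin{corollary}[Crossing geodesics]\label{cor:cross}
Suppose that the vectors $(q_i-p_i,a_i)$ have $\rho>0$ and pairwise disjoint intervals $J_i$. Suppose also that no terminal lies on another of the segments $[p_j,q_j]$, and that no three segments meet at a point. Then the data are nondegenerate and
\[
\frac{\Pp(A_T)}{\prod_i\Pp(\cL(Tp_i;Tq_i)\ge Ta_i)}\longrightarrow\prod_{i<j:\ [p_i,q_i]\cap[p_j,q_j]\ne\emptyset}\Theta_{ij}.
\]
\end{corollary}

The second concerns two parallel passage times of the Airy sheet, which shift invariance does not reduce to the Airy process.

\begin{corollary}[A coalescence transition]\label{cor:H}
Let $d>0$, $\theta=2d+\sqrt{4d^2+1}$, and
\[
A_T=\{\cL(-dT,0;-dT,T)\ge T,\ \cL(dT,0;dT,T)\ge T\}.
\]
If $\theta^3+3\theta<8$, that is $d<d_c\approx0.2129$, then
\[
\Pp(A_T)\sim\frac{T^{-3/2}\,e^{-T(\theta+\theta^3/3)}}{4(2\pi)^{3/2}\,\theta^{5/2}\sqrt{\theta^4-1}} .
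\]
In this case the conditioned geodesics merge near time $2dT/\theta$ and separate near time $T-2dT/\theta$. If $d>d_c$, they stay disjoint and $\Pp(A_T)\sim(16\pi T)^{-2}e^{-8T/3}$. Theorem~\ref{thm:limit} applies in both cases.
\end{corollary}

Nondegeneracy is a genuine hypothesis. It fails at transitions such as $d=d_c$, and we do not prove that it holds for almost all data with active constraints.

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} collects the inputs. In Section~\ref{sec:loc}, the van den Berg--Kesten inequality bounds the cost of all networks in the landscape at once, with only a polynomial loss. This confines the conditioned geodesics to a nearly diffusive neighborhood of $TN_*$.

Section~\ref{sec:edge} treats one edge. We show that the passage times across it split into a height and two independent Brownian $V$-profiles, one at each end, with a density ratio tending to one. The idea of combining coalescence with shift invariance to separate the two ends comes from \cite{GHZ25}. We need it on windows wider than $\sqrt T$ and with errors small enough to survive the rest of the conditioning.

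In Section~\ref{sec:main} we cut the network into tubes around the edges and boxes around the vertices. The profiles are the only link between a box and the rest of the network, so each box contributes a factor that does not depend on its position. The finite-chain replacement of \cite{Zha26} is a precursor of this step for a single geodesic. We never estimate the vertex factors directly. They converge because the size of the boxes can be varied without changing $\Pp(A_T)$. Section~\ref{sec:regular} evaluates them by comparison with two-point probabilities of the Airy process.

The closest result we know outside the KPZ class is the local limit theorem of Campanino and Gianfelice \cite{CG09} for triple connections in subcritical percolation.

\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$ may depend on the data and change from line to line, and $T$ is large. Events defined by optimizing over paths are taken in the completed $\sigma$-algebra.

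\subsection{The directed landscape}

For $u=(x,s;y,t)$ write $\Delta=y-x$ and $\tau=t-s$. The length $|\pi|$ of a continuous path is the infimum, over partitions of its time interval, of the sum of the passage times along the partition. For an open set $U$, let $\cL_U(p;q)$ be the supremum of $|\pi|$ over paths from $p$ to $q$ that lie in $U$ except possibly for their endpoints. We use the following facts, which are from \cite{DOV22} unless stated otherwise.

\begin{itemize}[leftmargin=*]
\item \emph{Symmetries.} The field $\widehat\cL(u)=\cL(u)+\Delta^2/\tau$ is invariant in law under translations, shears, $1{:}2{:}3$ scaling and rotation of the plane by a half-turn.

\item \emph{One-point law.} The variable $\tau^{-1/3}\widehat\cL(u)$ has the GUE Tracy--Widom law. Hence $\Pp(\cL(u)\ge w)\le Ce^{-I(z)}$ for $z=(\Delta,\tau,w)$. When $\tau\asymp T$ and $\rho\asymp1$, the density of $\cL(u)$ at $w$ is
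\begin{equation}\label{eq:G}
G(z)=\frac{e^{-I(z)}}{2\pi m^2\tau}\bigl(1+O(T^{-1})\bigr),
\end{equation}
and the tail probability is $m^{-1}G(z)(1+O(T^{-1}))$, see \cite[(3.10)]{LZ25}.

\item \emph{Geodesics.} Geodesics exist, and are almost surely unique for fixed endpoints. Two unique geodesics have connected or empty intersection. For fixed times, $x\le x'$ and $y\le y'$,
\begin{equation}\label{eq:quad}
\cL(x,s;y,t)+\cL(x',s;y',t)\ge\cL(x,s;y',t)+\cL(x',s;y,t),
\end{equation}
with equality if geodesics for the two terms on the left meet.

\item \emph{Regularity.} By \cite[Proposition~10.5 and Corollary~10.7]{DOV22}, there are $C_0\ge5$ and an event $\mathcal R$ with $\Pp(\mathcal R^c)\le e^{-T^{5/4}}$ on which the following hold for $u,u'\in[-T^2,T^2]^4$. If $\tau\le T^{-4}$, then $|\widehat\cL(u)|\le1$. If both durations exceed $T^{-5}$ and $|u-u'|\le T^{-C_0}$, then $|\widehat\cL(u)-\widehat\cL(u')|\le1$. Moreover, $\gamma_1,\dots,\gamma_n$ stay in $[-T^2,T^2]^2$.

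\item \emph{Shift invariance} \cite{BGW22,Dau22}, see also \cite[Theorem~3.3]{GHZ25}. If $x_1\le\dots\le x_k$ and $y_1\ge\dots\ge y_k$, then
\begin{equation}\label{eq:shift}
\{\cL(x_j,0;y_j,\tau)\}_{j}\overset d=\{\cL(0,0;y_j-x_j,\tau)\}_{j}.
\end{equation}
\end{itemize}

The next lemma transfers standard lattice facts to the landscape. The coupling in part (a) is that of \cite[Proposition~3.5]{DDV24}.

\begin{lemma}[Independence and correlation inequalities]\label{lem:BK}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For disjoint open sets $U_1,\dots,U_k$, the families of lengths of paths in $U_j$, with endpoints allowed on the boundary, are independent.
\item $\Pp(\cL(u_j)\ge w_j\text{ for all }j)\ge\prod_j\Pp(\cL(u_j)\ge w_j)$.
\item Let $f_j$ be continuous functions on compact sets $\mathcal D_j$ of endpoint pairs. The probability that there are disjoint paths $\pi_j$ with endpoints $u_j\in\mathcal D_j$ and $|\pi_j|>f_j(u_j)$ is at most $\prod_j\Pp(\max_{\mathcal D_j}(\cL-f_j)\ge0)$.
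\end{enumerate}
\end{lemma}

\begin{proof}
By continuity of $\cL$ and \cite[Corollary~10.7]{DOV22}, the length of a path is the limit of its lengths on interior closed time intervals. The same corollary shows that geodesics of short duration between nearby points have small diameter, locally uniformly. Hence any path is approximated, uniformly and in length, by concatenations of geodesics along fine partitions. By \cite[Theorems~1.7 and~1.8]{DV21}, rescaled exponential last-passage percolation converges locally uniformly to $\cL$, and its geodesics converge subsequentially to geodesics of $\cL$.

For (a), take independent lattice environments indexed by $0,\dots,k$. Form a new one by using the $j$th in the rescaled copy of $U_j$ and the zeroth elsewhere. A joint subsequential limit couples $\cL$ with independent landscapes $\cL^1,\dots,\cL^k$. Along a fine partition of a path in $U_j$, the geodesics of both $\cL$ and $\cL^j$ stay in $U_j$. The lattice geodesics eventually do so too, and then the two passage times agree. Thus the path has the same length in $\cL$ and $\cL^j$.

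Part (b) is the limit of Harris' inequality. In (c), the paths are approximated by disjoint lattice paths. Apply the inequality of van den Berg and Kesten \cite{BK85}, which extends to exponential weights by discretization, and pass to the limit.
\end{proof}

\subsection{The Airy line ensemble}

The process $\cL(0,0;\cdot,\tau)$ is the top line of $\mathfrak h_j(x)=\tau^{1/3}\mathcal A_j(\tau^{-2/3}x)-x^2/\tau$, where $\mathcal A$ is the Airy line ensemble. This ensemble is determinantal with the extended Airy kernel \cite{PS02}. Given $\mathfrak h_2$ and the values of $\mathfrak h_1$ at the ends of an interval, $\mathfrak h_1$ is a Brownian bridge of variance rate $2$ conditioned to stay above $\mathfrak h_2$ \cite{CH14}. The increments of the first two lines on a unit interval have a bounded density against Brownian motion when $\tau=1$ \cite[Corollary~1.3]{Dau24}. Therefore, for $r\le\tau^{2/3}$ and $j=1,2$,
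\begin{equation}\label{eq:osc}
\Pp\Bigl(\sup_{|x|\le r}|\mathfrak h_j(x)-\mathfrak h_j(0)|>y\Bigr)\le Ce^{-cy^2/r}.
\end{equation}

\begin{lemma}[Two high points]\label{lem:two}
Let $\tau\asymp T$ and $d=x_2-x_1>0$. Set $k_j=\mathfrak h_1(x_j)+x_j^2/\tau$ and $r_j=\sqrt{k_j/\tau}$. Fix thresholds $\bar k_j=\bar r_j^2\tau$ with $\bar r_j\asymp1$, and put $\bar I_j=\frac43\bar r_j^3\tau$.
\begin{enumerate}[label=(\alph*)]
\item Suppose $d\le\tau\min_j\bar r_j$. On the quadrant above the thresholds, and up to total variation $T^Ce^{-2\min_j\bar I_j}$, the pair $(k_1,k_2)$ has density $(1+O(T^{-1}))\Psi\,\varphi_{2d}(k_1-k_2)$, where
\[
\Psi=\frac{\exp\left\{-\frac23\tau(r_1^3+r_2^3)-\frac{d(k_1+k_2)}{2\tau}+\frac{d^3}{12\tau^2}\right\}}{4\pi\tau\sqrt{r_1r_2}\,(r_1+r_2+d/\tau)} .
\]
\item If $\bar r_1,\bar r_2$ and $\alpha=d/\tau>\bar r_1+\bar r_2$ are fixed, then
\[
\frac{\Pp(k_1\ge\bar k_1,\ k_2\ge\bar k_2)}{\Pp(k_1\ge\bar k_1)\Pp(k_2\ge\bar k_2)}\longrightarrow\frac{\alpha^2-(\bar r_1-\bar r_2)^2}{\alpha^2-(\bar r_1+\bar r_2)^2}.
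\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use the variables $y_j=k_j\tau^{-1/3}$ and $s=d\tau^{-2/3}$. Put
\begin{align*}
\mathsf K^\beta(y,y')&=\int_0^\infty e^{\beta t}\Ai(y+t)\Ai(y'+t)\,dt,\\
\mathsf H(y,y')&=\int_\R e^{st}\Ai(y+t)\Ai(y'+t)\,dt=\varphi_{2s}(y-y')\,e^{-s(y+y')/2+s^3/12}.
\end{align*}
The kernel has diagonal blocks $\mathsf K^0$ and off-diagonal blocks $\mathsf K^{-s}$ and $\mathsf K^s-\mathsf H$. Above the thresholds, and for $\beta\le\min(\sqrt y,\sqrt{y'})$, the asymptotics $\Ai(y)\sim e^{-2y^{3/2}/3}/(2\sqrt\pi y^{1/4})$ give
\[
\mathsf K^\beta(y,y')=(1+O(T^{-1}))\frac{\Ai(y)\Ai(y')}{\sqrt y+\sqrt{y'}-\beta}.
\]

For (a), the intensity of pairs of points at the two positions is
\[
\mathsf K^0(y_1,y_1)\mathsf K^0(y_2,y_2)+\mathsf K^{-s}(y_1,y_2)(\mathsf H-\mathsf K^s)(y_1,y_2).
\]
The term $\mathsf K^{-s}\mathsf H$ is the stated density. The other terms have mass at most $T^Ce^{-\bar I_1-\bar I_2}$. Let $N_j$ count the points above the $j$th threshold. The intensity exceeds the law of the top line by a positive measure of mass
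\[
\E(N_1N_2-1)_+\le2\sum_j\E N_j(N_j-1)\le2\sum_j(\E N_j)^2 .
\]
The last step holds because the pair intensity at one position is at most the product of the one-point intensities. This proves (a).

For (b), let $F_j=\Pp(k_j\ge\bar k_j)$. The off-diagonal blocks are integrals of rank-one operators over $t>0$ and $t<0$. Since $s>\sqrt{\bar y_1}+\sqrt{\bar y_2}$, both integrals concentrate near $t=0$, where
\[
\int_{\bar y_j}^\infty\Ai(y+t)\Ai(y+t')\,dy\sim2\sqrt{\bar y_j}\,F_j\,e^{-\sqrt{\bar y_j}(t+t')}.
\]
Thus these blocks have trace norm $O(\sqrt{F_1F_2})$ above the thresholds. By the Schur complement formula for the Fredholm determinant, the covariance of the two events is
\[
\operatorname{tr}\bigl(\mathsf K^{-s}(\mathsf H-\mathsf K^s)\bigr)+o(F_1F_2)\sim F_1F_2\,\frac{4\bar r_1\bar r_2}{\alpha^2-(\bar r_1+\bar r_2)^2}.
\]
Adding $F_1F_2$ proves (b).
\end{proof}

\subsection{The variational problem}

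For a bounded set $J$ let $\Lambda_J(z)=\int_JP_\xi(z)\,d\xi$. By \eqref{eq:cost}, $I$ is convex and subadditive, and $I\ge\Lambda_J$. For $J$ of positive measure, equality holds only if $J$ is the interval of $z$, up to a null set. If $J$ is an interval of length $m$ and midpoint $\nu$, then
\begin{align}
\Lambda_J(z)&=mw+2m\nu\Delta-(m\nu^2+m^3/12)\tau,\notag\\
D_J(z):=I(z)-\Lambda_J(z)&=\tau\Bigl(\frac43\rho_+^{3/2}-m\rho+\frac{m^3}{12}\Bigr)+\frac{m(\Delta-\nu\tau)^2}{\tau}.\label{eq:D}
\end{align}
Put $\sigma=m^2/4-\nu^2$, $\zeta=(\nu,1,\sigma)$ and $P^\pm=P_{\nu\pm m/2}$. The common kernel of $P^+$ and $P^-$ is $\R\zeta$, and $\Lambda_J(\zeta)=m^3/6$. The bracket in \eqref{eq:D} is at least $c\min(|\rho-m^2/4|,|\rho-m^2/4|^2)$, and so
\begin{equation}\label{eq:coercive}
|z-\tau\zeta|\le C\bigl(D_J(z)+\sqrt{\tau D_J(z)}\bigr).
\end{equation}
Near the ray through $\zeta$, Taylor expansion gives
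\begin{equation}\label{eq:taylor}
D_J(z)=\frac{P^+(z)^2+P^-(z)^2}{2m\tau}+O\Bigl(\frac{|z-\tau\zeta|^3}{\tau^2}\Bigr).
\end{equation}
If $J_1,J_2$ are intervals, and $J$ has length $m=m_1+m_2$ and midpoint $(m_1\nu_1+m_2\nu_2)/m$, then
\begin{equation}\label{eq:merge}
\Lambda_J-\Lambda_{J_1}-\Lambda_{J_2}=\tau\,\frac{m_1m_2}{m}\Bigl((\nu_1-\nu_2)^2-\frac{m^2}4\Bigr).
\end{equation}

Assume (N1) and (N2), and write $z_e^*$, $\Lambda_e$, $\sigma_e$, $\zeta_e$ for the quantities attached to an edge of $N_*$. The functional $\Lambda_e$ is the differential of $I$ at $z_e^*$. Optimality in the positions of the free vertices, together with (N1), gives
\begin{equation}\label{eq:lagrange}
\sum_e\Lambda_e(z_e^*+z_e(h))=I_*+\sum_i\theta_iW_i(h)
\end{equation}
for every deformation $h$.

\begin{lemma}[No zero modes]\label{lem:inj}
If $W(h)=0$ and $P_e^\pm(z_e(h))=0$ for all $e$, then $h=0$.
\end{lemma}

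\begin{proof}
Each $z_e(h)$ is parallel to $\zeta_e$. By \eqref{eq:lagrange}, deforming $N_*$ by a small multiple of $h$ gives a feasible network of cost $I_*$. By (N2), every edge stays on its original line. A free vertex is a junction, so it has two incoming or two outgoing edges, and these are not parallel. Hence it does not move. Each $z_e(h)$ then has zero duration and therefore vanishes.
\end{proof}

\section{Localization of the network}\label{sec:loc}

Assume that the data are nondegenerate and set $\lambda=T^{0.002}$. The vector of a piece of a geodesic consists of its displacement, duration and length.

\begin{proposition}[Localization]\label{prop:loc}
There is an event $\cG\subset A_T$ with $\Pp(\cG^c\mid A_T)\le e^{-\lambda/2}$ on which the geodesics $\gamma_i$ are unique and the following hold.
\begin{enumerate}[label=(\alph*)]
\item Their junction graph collapses to that of $N_*$ as in \textup{(N3)}. The cluster $\cC_v$ has diameter $O(\lambda)$ and lies within $O(\sqrt{\lambda T})$ of $Tv$.
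\item Every piece of an arc inside a cluster has vector $O(\lambda)$. Every piece of duration $\tau$ of the arc corresponding to $e$ has vector $\tau\zeta_e+O(\lambda+\sqrt{\lambda\tau})$.
\end{enumerate}
\end{proposition}

The proof has a probabilistic part and a deterministic part.

\subsection{A uniform cost bound}

Fix $k$. Let $\Xi$ be the supremum of $\sum_jI(\Delta_j,\tau_j,|\pi_j|-1)$ over families of at most $k$ paths that have endpoints in $[-T^2,T^2]^2$ and meet only at endpoints.

\begin{lemma}[Cost bound]\label{lem:cost}
For $0\le x\le T^{6/5}$, we have $\Pp(\Xi\ge x)\le T^Ce^{-x}$.
\end{lemma}

\begin{proof}
Cover the endpoint pairs in $[-T^2,T^2]^4$ with duration at least $T^{-4}/2$ by $T^C$ compact cells of diameter at most $T^{-C_0}$. In a cell $\mathcal D$, choose $u_{\mathcal D}$ of minimal duration. On $\mathcal R$,
\[
\max_{u\in\mathcal D}I(\Delta,\tau,\cL(u)-1)\le I(\Delta_{\mathcal D},\tau_{\mathcal D},\cL(u_{\mathcal D})).
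\]
For $1\le j\le T^{6/5}$, the left side is therefore at least $j$ with probability at most $Ce^{-j}$.

Suppose that $\mathcal R$ holds and $\Xi\ge x$. Paths of duration at most $T^{-4}$ have zero cost, so we discard them. Trimming the other paths slightly makes them disjoint and changes the total cost by less than $1$. We obtain cells $\mathcal D_l$ and integers $1\le j_l\le x$, with $\sum_lj_l\ge x-k-2$, such that there are disjoint paths with endpoints in $\mathcal D_l$ and costs above $j_l$. By Lemma~\ref{lem:BK}(c), each such choice has probability at most $Ce^{-x}$. There are at most $T^C$ choices.
\end{proof}

\subsection{Stability}

\begin{lemma}[Stability]\label{lem:stab}
Let $\delta\le1$. Let $N$ be a feasible network with at most $k$ edges and $I(N)\le I_*+\delta$. Suppose that it subdivides a junction graph which collapses to $N_*$ as in \textup{(N3)}, with clusters of diameter at most $\delta$. Then $\cC_v$ lies within $O(\sqrt\delta)$ of $v$. Edges on arcs inside clusters have vectors $O(\delta)$. An edge of duration $\tau$ on the arc corresponding to $e$ has vector $\tau\zeta_e+O(\delta+\sqrt{\delta\tau})$.
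\end{lemma}

\begin{proof}
Choose $b_v\in\cC_v$, with $b_v=v$ at terminals. Let $h$ move $v$ to $b_v$ and change the weight of $e$ to the weight of its arc. This arc then has vector $z_e^*+z_e(h)+O(\delta)$.

For an edge $f$ on this arc, put $D_f=D_{J_e}(z_f)$. For an edge $f$ on an arc inside a cluster, let $m_f$ be the total multiplier of its routes and put $D_f=D_{[-m_f/2,m_f/2]}(z_f)$. Edges of the second kind have total duration $O(\delta)$. Hence \eqref{eq:lagrange} gives
\[
I(N)=I_*+\sum_fD_f+\sum_i\theta_i(W_i(N)-a_i)+O(\delta).
\]
Every term in the two sums is nonnegative, so every term is $O(\delta)$. The claims about edges follow from \eqref{eq:coercive}. They imply $P_e^\pm(z_e(h))=O(\sqrt\delta)$ and $W(h)=O(\delta)$. By Lemma~\ref{lem:inj}, $h=O(\sqrt\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
If the passage time along each edge of $TN_*$ is at least $Tw_e^*$, then $A_T$ holds. Lemma~\ref{lem:BK}(b) and \eqref{eq:G} give $\Pp(A_T)\ge T^{-C}e^{-TI_*}$.

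Choose $k$ larger than the number of pieces obtained by cutting the geodesics at their junctions, at the terminal times, and at two further points. Let $\cG$ be the intersection of $A_T$, $\mathcal R$, $\{\Xi<TI_*+\lambda\}$ and the event that the geodesics are unique. The probability bound follows from Lemma~\ref{lem:cost}.

On $\cG$, cut the geodesics in this way and weight each piece by its length minus $1$. The resulting network has cost at most $TI_*+\lambda$. Each route contains a piece of duration at least $cT$, and we add $k$ to its weight. This restores the constraints. It increases the cost by $O(1)$, because $\partial_wI=2\sqrt{\rho_+}$ is bounded on such a piece. After rescaling by $T$, we have a feasible network of cost at most $I_*+2\lambda/T$.

Without the two further cuts this network is drawn, so (N3) gives the clusters. Now place the two cuts at the ends of any given piece, and apply Lemma~\ref{lem:stab} with $\delta=C\lambda/T$.
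\end{proof}

\section{Brownian profiles on an edge}\label{sec:edge}

We introduce a free parameter $S\in[T,2T]$ and the scales
\[
\ell'=S^{0.39},\qquad\ell=S^{0.51},\qquad L=S^{0.77}.
\]
All estimates are uniform in $S$. Fix a mass $m$ and a velocity $\nu$, and let $\sigma=m^2/4-\nu^2$. Let $\tau\asymp T$ and $\Delta=\nu\tau+O(T^{0.502})$, and abbreviate $G(w)=G(\Delta,\tau,w)$. Consider the tube
\[
U=\{(x,t):0<t<\tau,\ |x-t\Delta/\tau|<T^{0.76}\}
\]
and the field
\begin{equation}\label{eq:F}
F(u,u')=\cL_U(u,0;\Delta+u',\tau)+2\nu(u'-u),\qquad|u|,|u'|\le\ell .
\end{equation}
Let $\mu$ be its law. Write $M$ and $\underline M$ for the supremum and infimum of a field over $|u|,|u'|\le\ell'$.

Let $\mathbb W_m$ be the law of the $V$-profile $B_{\mathrm{ts}}(2u)-m|u|$ on $[-\ell,\ell]$. Call a profile $A$ \emph{tame} if
\[
\sup_{|u|\le\ell}\bigl|A(u)+m|u|\bigr|\le S^{0.46},\qquad\sup_{|u|\le\ell'}|A(u)|\le S^{0.4}.
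\]
Restrict $G(w)\,dw\,\mathbb W_m(dA)\,\mathbb W_m(dB)$ to tame $A,B$ and to $|w-\sigma\tau|\le T^{0.503}$. Let $\bar\mu$ be the image of this measure under $(w,A,B)\mapsto w+A(u)+B(u')$.

\begin{proposition}[Edge factorization]\label{prop:edge}
There is a function $r=1+O(T^{-0.01})$ such that, for $y=\sigma\tau+O(T^{0.502})$,
\begin{equation}\label{eq:edge}
|\mu-r\bar\mu|(M\ge y)\le e^{-T^{0.405}}G(y).
\end{equation}
Consequently,
\begin{equation}\label{eq:edge2}
(\mu+r\bar\mu)(M\ge y)\le e^{CT^{0.4}}G(y),\qquad\mu(\underline M\ge y)\ge e^{-CT^{0.4}}G(y).
\end{equation}
\end{proposition}

\begin{proof}
The bounds \eqref{eq:edge2} follow from \eqref{eq:edge}, because tame profiles are $O(T^{0.4})$ on $[-\ell',\ell']$ and $\partial_wI$ is bounded in the range considered.

Call a quantity \emph{negligible} if it is at most $e^{-cT^{0.41}}G(y)$. Put $k_0=m^2\tau/4$ and $I_0=m^3\tau/6$, so that $G(y)=e^{-I_0+o(T)}$. Let $F^\circ$ be defined by \eqref{eq:F} with $\cL$ in place of $\cL_U$. By shear invariance,
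\[
F^\circ(u,u')=K(u,u')-\frac{\Delta^2}\tau+\epsilon(u'-u),\qquad\epsilon=2\Bigl(\nu-\frac\Delta\tau\Bigr)=O(T^{-0.498}),
\]
where $K$ has the law of $\cL(u,0;u',\tau)$.

\smallskip\noindent\emph{Step 1: reduction to the Airy process.}
By \eqref{eq:quad}, the oscillation of $K$ on $[-\ell,\ell]^2$ is at most the sum of its oscillations on the four sides. By \eqref{eq:osc}, it is $O(T^{0.8})$ outside an event of probability $e^{-cT^{1.09}}$. By Lemma~\ref{lem:cost} for one path, the event $M(F^\circ)\ge\sigma\tau+T^{0.503}$ has negligible probability. On $\{M(F^\circ)\ge y\}$ we may therefore assume that $K$ belongs to the set $\mathcal H$ of fields that stay within $T^{0.81}$ of $k_0$.

Suppose that the oscillation bound holds and $K(\ell,\ell)=k_0+O(T^{0.81})$. If the geodesics for $K(-\ell,-\ell)$ and $K(\ell,\ell)$ are disjoint, then $\Xi\ge(2-o(1))I_0$, which has negligible probability. If they meet, equality holds in \eqref{eq:quad} for the whole square, and hence for every subrectangle. In that case
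\[
K(u,u')=k+A(u)+B(u'),\qquad A(0)=B(0)=0,
\]
and $K$ is determined by its values on the two sides joining $(-\ell,\ell)$, $(\ell,\ell)$ and $(\ell,-\ell)$. Along these sides $u$ is nondecreasing and $u'$ is nonincreasing. By \eqref{eq:shift}, these values, parametrized by $u'-u$, have the law of $\mathfrak h_1$ on $[-2\ell,2\ell]$.

The probability that $\mathfrak h_1(2\ell)\ge k_0-T^{0.81}$ and $\mathfrak h_2(2\ell)\ge k_0/3$ is at most $e^{-I_0-cT}$, since the pair intensity is at most the product of the one-point intensities. By \eqref{eq:osc} we may thus assume $\mathfrak h_2\le k_0/2$ on the interval. A free bridge between endpoints above $k_0-T^{0.81}$ reaches this level with probability at most $e^{-cT^2/\ell}$. So the Gibbs property makes $\mathfrak h_1$ a free bridge, up to negligible total variation.

We now apply Lemma~\ref{lem:two}(a) with $d=4\ell$. On $\mathcal H$, and up to negligible total variation, $K$ is additive and $(k,A,B)$ has density $(1+O(T^{-1}))\Psi$ against $dk\,\mathbb W_0(dA)\,\mathbb W_0(dB)$. Here $\Psi$ is evaluated at the two values
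\[
k+a_\pm+4\ell^2/\tau,\qquad a_\pm=A(\pm\ell)+B(\mp\ell).
\]

\smallskip\noindent\emph{Step 2: the density.}
Put $w=k-\Delta^2/\tau$ and $m'=2\sqrt{k/\tau}$. Taylor expansion at $k$ shows that the exponent in $\Psi$ is
\[
-I(\Delta,\tau,w)-\Bigl[\frac{m'}2(a_++a_-)+m'^2\ell\Bigr]-\sum_\pm\frac{(a_\pm+2m'\ell)^2}{2m'\tau}+O\Bigl(\frac{(|a_+|+|a_-|+\ell)^3}{T^2}\Bigr).
\]
The exponential of minus the bracket is exactly the Cameron--Martin density of $\mathbb W_{m'}\otimes\mathbb W_{m'}$ against $\mathbb W_0\otimes\mathbb W_0$. On $\mathcal H$, the prefactor in $\Psi$ is $(1+O(T^{-0.18}))/(2\pi m'^2\tau)$, and the cubic error is $o((|a_+|+|a_-|+\ell)^2/T)$. By \eqref{eq:G}, the density against
\begin{equation}\label{eq:ref}
G(w)\,dw\,\mathbb W_{m'}(dA)\,\mathbb W_{m'}(dB)
\end{equation}
is therefore at most $e^{C\ell^2/T}\le e^{CT^{0.02}}$ throughout $\mathcal H$.

The profiles of $F^\circ$ are $A(u)-\epsilon u$ and $B(u')+\epsilon u'$. Suppose that they are tame and that $|w-\sigma\tau|\le T^{0.503}$. Then $m'-m=O(T^{-0.497})$ and $a_\pm+2m'\ell=O(T^{0.46})$. So the density against \eqref{eq:ref} is $1+O(T^{-0.08})$. Passing from \eqref{eq:ref} to $\bar\mu$ changes four drifts by $O(T^{-0.497})$. On tame profiles this multiplies the density by $1+O(T^{-0.497}T^{0.46})$. The product of these factors is the function $r$.

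\smallskip\noindent\emph{Step 3: the other configurations.}
We bound the mass under \eqref{eq:ref} of the remaining configurations in $\mathcal H$ with $M(F^\circ)\ge y$. By Step 1 we may assume $w\le\sigma\tau+T^{0.503}$. Put $\eta=y-w$, so that $G(w)\le Ce^{C\eta_+}G(y)$.

If $\eta>3S^{0.4}$, one of the profiles exceeds $\eta/2$ on $[-\ell',\ell']$. This has probability at most $Ce^{-c\eta^2/\ell'}$, and the integral over such $\eta$ is negligible. If $\eta\le3S^{0.4}$, then $w$ is in the allowed range and $G(w)\le e^{CT^{0.4}}G(y)$. A profile then fails to be tame with probability at most
\[
Ce^{-cS^{0.92}/\ell}+Ce^{-cS^{0.8}/\ell'}\le e^{-cT^{0.41}}.
\]
Both bounds absorb the factor $e^{CT^{0.02}}$. Thus the law of $F^\circ$ and $r\bar\mu$ differ by a negligible amount on $\{M\ge y\}$.

\smallskip\noindent\emph{Step 4: restriction to the tube.}
Since $F\le F^\circ$, it remains to bound $\Pp(F\ne F^\circ,\ M(F^\circ)\ge y)$. By Step 3 we may assume that the profiles are tame, so that $F^\circ\ge y-C\ell$ everywhere. If $F\ne F^\circ$, a geodesic between the two windows hits a lateral side of $U$. Cut it there, and apply \eqref{eq:D} to both pieces with $J$ the interval of $(\Delta,\tau,y)$. This gives
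\[
\Xi\ge I(\Delta,\tau,y)-C\ell+c\,T^{1.52}/T .
\]
Since $T^{0.52}\gg\ell$, Lemma~\ref{lem:cost} shows that the probability is negligible.
\end{proof}

\section{Sharp asymptotics and the conditional limit}\label{sec:main}

To observe the geodesics at finitely many times inside the edges, we subdivide $N_*$ at these times by \emph{auxiliary} vertices. Deformations move them only horizontally. The definition \eqref{eq:g}, the identity \eqref{eq:lagrange} and Lemma~\ref{lem:inj} extend to the subdivided network. At an auxiliary vertex $v$, let $Z_v$ be the point at the corresponding time on the geodesic of the first route through $v$.

We test the conditional law against
\[
\Phi=f\bigl(\{T^{-1/2}(Z_v-Tv)\}_v\bigr)\prod_i\1_{\{\cL(Tp_i;Tq_i)-Ta_i\ge s_i\}}\prod_v\phi_v(\cL^{v,R}).
\]
Here $f$ is bounded and Lipschitz, $s_i\ge0$, and the $\phi_v$ are measurable with $|\phi_v|\le1$. At auxiliary vertices $\phi_v=1$. All errors below are uniform in the $\phi_v$.

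\subsection{The cell decomposition}

Let $\mathcal B$ be the set of placements $b=(b_v)$ with $|b_v-Tv|\le T^{0.502}$, where terminals stay at $Tv$ and auxiliary vertices keep their time. For $b\in\mathcal B$ define the boxes
\[
Q_v=b_v+(-C_vL,C_vL)\times(-L,L),\qquad C_v=1+\max_{e\text{ at }v}|\nu_e| .
\]
The \emph{ports} of $e=(v,v')$ are $b_v+L(\nu_e,1)$ and $b_{v'}-L(\nu_e,1)$. A \emph{window} is the horizontal segment of half-length $\ell$ centered at a port. Let $U_e$ be the tube between the two ports of $e$, and let $F_e,\mu_e,\bar\mu_e,r_e,G_e$ be the corresponding objects of Section~\ref{sec:edge}. Let $w_e^0$ be $\sigma_e$ times the duration of this tube.

Distinct ports on one side of a box are at distance at least $cL\gg T^{0.76}$, and their tubes diverge. Hence all boxes and tubes are disjoint. By Lemma~\ref{lem:BK}(a), the fields $F_e$ and the environments in the boxes are independent.

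A \emph{chain} for route $i$ consists of one path in each box on the route. This path joins the windows of the edges used by the route, except that it starts or ends at $b_v$ if the route does. The value of a chain is the sum of the lengths of its paths and of the values of $\cL_{U_e}$ between their consecutive endpoints. The supremum $\widetilde W_i$ of these values satisfies $\widetilde W_i\le\cL(Tp_i;Tq_i)$.

Let $\cE_b$ be the event that each route has a unique optimal chain and that these chains satisfy the following.
\begin{enumerate}[label=(E\arabic*)]
\item They meet the windows within $\ell'$ of the ports. Each box path has length within $\ell'$ of $L\sum\sigma_e$, where the sum is over the one or two edges that the route uses at that vertex.
\item For every non-terminal $v$, the point $\widetilde Z_v$ exists and lies in the unit square centered at $b_v$. If $v$ is free, $\widetilde Z_v$ is the earliest endpoint in $Q_v$ of a component of the intersection of two box paths, with ties broken as before. If $v$ is auxiliary, it is defined from the box paths in the same way as $Z_v$.
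\item Each value of $F_e$ used by the chains is within $T^{0.502}$ of $w_e^0$.
\item $\widetilde W_i\ge Ta_i$ for all $i$.
\end{enumerate}
Then $\cE_b\subset A_T$. Define $\widetilde\Phi$ on $\cE_b$ like $\Phi$, using $\widetilde Z_v$ and $\widetilde W_i$, with $\widetilde Z_v=b_v$ at terminals. Both $\cE_b$ and $\widetilde\Phi$ are determined by the fields $F_e$ and the environments in the boxes.

\begin{lemma}[Decomposition]\label{lem:decomp}
We have
\[
\E[\Phi;A_T]=\int_{\mathcal B}\E[\widetilde\Phi;\cE_b]\,db+O(e^{-\lambda/3})\,\Pp(A_T).
\]
\end{lemma}

\begin{proof}
On $\cG$, Proposition~\ref{prop:loc} keeps each geodesic within $O(T^{0.501})$ of its nominal path. For every $b\in\mathcal B$, the geodesic therefore runs through the boxes, windows and tubes of its route. Its box pieces form the unique optimal chain, since another optimal chain would give a second geodesic. Thus $\widetilde W_i=\cL(Tp_i;Tq_i)$ and $\widetilde Z_v=Z_v$.

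Condition (E2) now holds for a set of $b\in\mathcal B$ of measure one. For these $b$, Proposition~\ref{prop:loc}(b) implies (E1) and (E3), because $\sqrt{\lambda L}\ll\ell'$ and $\sqrt{\lambda T}\ll T^{0.502}$. Hence $\int_{\mathcal B}\widetilde\Phi\1_{\cE_b}\,db=\Phi$ on $\cG$. Outside $\cG$, use $\cE_b\subset A_T$ and the polynomial volume of $\mathcal B$.
\end{proof}

\subsection{Replacement by Brownian profiles}

We have no estimate for the probability that the boxes behave as required. The next lemma avoids the need for one by comparing the error directly with $\Pp(A_T)$.

\begin{lemma}[Replacement]\label{lem:replace}
Replacing every $\mu_e$ by $r_e\bar\mu_e$ changes $\E[\widetilde\Phi;\cE_b]$ by at most $e^{-T^{0.4}}\Pp(A_T)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the event that every box contains, for each route through it, a path as in (E1). It depends only on the boxes. Let $\mathcal Y$ be the set of integer vectors $(y_e)$ with
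\[
|y_e-w_e^0|\le T^{0.502}+1,\qquad\sum_{e\in i}(y_e+2L\sigma_e)\ge Ta_i-C\ell'\quad\text{for all }i.
\]
On $\cE_b$, take for $y_e$ the integer part of the largest value of $F_e$ used by a chain. This shows that
\[
\cE_b\subset\mathcal V\cap\bigcup_{y\in\mathcal Y}\{M(F_e)\ge y_e\text{ for all }e\}.
\]
Replace the measures one at a time. By \eqref{eq:edge} and \eqref{eq:edge2}, the total change is at most
\[
e^{-T^{0.405}+CT^{0.4}}\sum_{y\in\mathcal Y}\Pp(\mathcal V)\prod_eG_e(y_e).
\]
Fix $y\in\mathcal Y$. If $\mathcal V$ holds and $\underline M(F_e)\ge y_e+C'\ell'$ for every $e$, with $C'$ large, then $A_T$ holds. By independence and \eqref{eq:edge2},
\[
\Pp(\mathcal V)\prod_eG_e(y_e)\le e^{CT^{0.4}}\Pp(A_T).
\]
Since $|\mathcal Y|\le T^C$, the lemma follows.
\end{proof}

After the replacement $F_e=w_e+A_e(u)+B_e(u')$, and the optimization over chains splits into one problem for each box. If route $i$ enters $Q_v$ along $e$ and leaves along $e'$, put
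\begin{equation}\label{eq:psi}
\psi_{v,i}=\sup_\pi\bigl\{B_e(u)-2\nu_eu+|\pi|+A_{e'}(u')+2\nu_{e'}u'\bigr\}-L(\sigma_e+\sigma_{e'}).
\end{equation}
Here $u,u'$ are the offsets of the endpoints of the box path $\pi$ from the ports. If the route starts or ends at $v$, the terms of the missing edge are omitted. Then
\[
\widetilde W_i=\sum_{e\in i}(w_e+2L\sigma_e)+\psi_i,\qquad\psi_i=\sum_{v\text{ on }i}\psi_{v,i}.
\]

The \emph{local data} at $v$ are the environment in $Q_v$ and the profiles at its ports, which we take to be independent with laws $\mathbb W_{m_e}$. Local data at different vertices are independent, and by translation invariance their law does not depend on $b$.

Let $\cE_v$ be the event that the profiles at $v$ are tame, that the maximizers in \eqref{eq:psi} exist and are unique, and that they satisfy (E1) and (E2) at $v$. On $\cE_v$ we have $\psi_{v,i}=O(T^{0.4})$. Define
\begin{equation}\label{eq:kappa}
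\kappa_v(S;\phi)=\exp\Bigl\{\frac L6\sum_{e\text{ at }v}m_e^3\Bigr\}\,\E\Bigl[\phi(\cL^{v,R})\exp\Bigl\{\sum_{i\text{ through }v}\theta_i\psi_{v,i}\Bigr\};\cE_v\Bigr],
\end{equation}
where $\cL^{v,R}$ is centered at $\widetilde Z_v$, and set $\kappa_v(S)=\kappa_v(S;1)$. These finite numbers depend on $S$ and the type of $v$, but not on $T$ or on the rest of the network.

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:limit}]
By Lemmas~\ref{lem:decomp} and~\ref{lem:replace}, it remains to integrate over $b$ and $w=(w_e)$ with the local data fixed. Encode $(b,w)$ by the deformation $h$ with displacements $b_v-Tv$ and increments $\omega_e=w_e+2L\sigma_e-Tw_e^*$. The vector across the tube of $e$ is then
\[
Tz_e^*+z_e(h)-2L\zeta_e .
\]
The conditions $b\in\mathcal B$ and (E3), and the cutoff in $\bar\mu_e$, restrict $h$ to a region that contains $\{|h|\le cT^{0.502}\}$ and is contained in $\{|h|\le CT^{0.503}\}$. In this region \eqref{eq:G}, \eqref{eq:taylor} and \eqref{eq:lagrange} give
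\[
\prod_er_eG_e(w_e)=\bigl(1+O(T^{-c})\bigr)\,T^{-E}\,g\Bigl(\frac h{\sqrt T}\Bigr)\exp\Bigl\{-TI_*-\sum_i\theta_iW_i(h)+\frac L3\sum_em_e^3\Bigr\},
\]
where $E$ now counts the edges of the subdivided network.

The $i$th overshoot is $o_i=W_i(h)+\psi_i$, and (E4) says that $o_i\ge0$. Since $W$ is onto by (N1), we can integrate first over the fibers $\{W(h)=o-\psi\}$ and then over $o$. We have
\[
e^{-\sum_i\theta_iW_i(h)}=e^{-\sum_i\theta_io_i}\prod_ve^{\sum_i\theta_i\psi_{v,i}}.
\]
Values with $\max_io_i>T^{0.4}$ make a relative contribution of at most $e^{-cT^{0.4}}$. For the other values, the fiber is a translate of $\{W=0\}$ by a vector of size $O(T^{0.4})$. In the region considered, this translation changes $g(h/\sqrt T)$ by a factor $1+O(T^{-0.09})$, and changes $f$ by $O(T^{-0.1})$. By Lemma~\ref{lem:inj}, removing the cutoff on $h$ changes the Gaussian integral by a relative amount $e^{-cT^{0.004}}$.

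The integral over $(b,w)$ thus depends on the local data only through the factors in \eqref{eq:kappa}. Let $\beta=\frac12(\dim h-n)-E$. Taking the expectation over the local data, we obtain
\begin{equation}\label{eq:master}
\begin{split}
\E[\Phi;A_T]={}&T^\beta e^{-TI_*}\prod_i\frac{e^{-\theta_is_i}}{\theta_i}\prod_v\kappa_v(S;\phi_v)\int f\,g\,\delta_0(W)\,dh\\
&+O(T^{-c})\Bigl(T^\beta e^{-TI_*}\prod_v\kappa_v(S)+\Pp(A_T)\Bigr),
\end{split}
\end{equation}
where $f$ is evaluated at the displacements of $h$. With $f=1$, $\phi_v=1$ and $s_i=0$, this becomes
\begin{equation}\label{eq:preK}
\Pp(A_T)=\bigl(1+O(T^{-c})\bigr)\,\frac{\cZ\prod_v\kappa_v(S)}{\theta_1\cdots\theta_n}\,T^\beta e^{-TI_*}.
\end{equation}
In particular $\kappa_v(S)>0$ for large $S$.

Take no auxiliary vertices, so that $\beta=V-(E+n)/2$. The left side of \eqref{eq:preK} does not depend on $S$. Hence
\[
\prod_v\frac{\kappa_v(S)}{\kappa_v(T)}=1+O(T^{-c}),\qquad T\le S\le2T .
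\]
These errors are summable along powers of two. Therefore $\prod_v\kappa_v(S)$ converges, at rate $O(S^{-c})$, to a limit $\kappa\in(0,\infty)$. This proves Theorem~\ref{thm:sharp}.

Next divide \eqref{eq:master} by \eqref{eq:preK}. With $\Pi_{v,S}(\phi)=\kappa_v(S;\phi)/\kappa_v(S)$,
\begin{equation}\label{eq:cond}
\E[\Phi\mid A_T]=\prod_ie^{-\theta_is_i}\prod_v\Pi_{v,S}(\phi_v)\,\frac1\cZ\int f\,g\,\delta_0(W)\,dh+O(T^{-c}).
\end{equation}
Again the left side does not depend on $S$. The probability measures $\Pi_{v,S}$ and $\Pi_{v,T}$ are thus within $O(T^{-c})$ in total variation for $T\le S\le2T$, and so they converge. This proves parts (a) and (c) of Theorem~\ref{thm:limit}, and the independence.

For part (b), consider a subedge of duration $\tau_e$ whose vector changes by $(\Delta,\tau,\omega)$. Its factor in $g$ has exponent
\[
-\frac{(P^+)^2+(P^-)^2}{2m\tau_e}=-\frac{m(\Delta-\nu\tau)^2}{\tau_e}-\frac{(P^++P^-)^2}{4m\tau_e}.
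\]
Integrate over the ways of dividing the weight of an original edge among its subedges. The second terms convolve to the second term of the undivided edge. The first terms are the transition densities of a Brownian motion of variance rate $1/(2m)$ in the coordinate $x-\nu t$. Their product is the first term of the undivided edge times the finite-dimensional density of the bridge $X_e$.
\end{proof}

\section{Regular networks}\label{sec:regular}

\subsection{Verification of (N3)}

\begin{lemma}[Regular networks are nondegenerate]\label{lem:reg}
If $N_*$ is regular and satisfies the other conditions of Definition~\ref{def:nd}, then it satisfies \textup{(N3)}.
\end{lemma}

\begin{proof}
Take feasible drawn networks $N^{(k)}$ with costs tending to $I_*$. They have a bounded number of edges. Every edge satisfies $w\le(3I(z)/4)^{2/3}\tau^{1/3}-\Delta^2/\tau$. Together with feasibility, this bounds all weights and all ratios $\Delta^2/\tau$.

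Along a subsequence the graph is constant, and the positions and weights converge. Edges whose duration tends to zero shrink to points and have nonpositive limiting weight. Contracting them gives a feasible network $N$ of cost at most $I_*$. By (N2), its traces are the $\Gamma_i$.

For an edge $f$ of $N$, let $m_f$ be the total multiplier of its routes. By \eqref{eq:D},
\[
I(N)-\sum_i\theta_iW_i(N)\ge\sum_i\theta_i\int\dot\Gamma_i^2\,dt-\frac1{12}\sum_fm_f^3\tau_f ,
\]
and equality holds for $N_*$. Hence $\sum_fm_f^3\tau_f\ge\sum_em_e^3\tau_e$. At almost every time, the edges of $N$ group the routes at least as finely as those of $N_*$. Since $m^3$ is strictly superadditive, the two groupings agree.

It follows that routes sharing an edge of $N_*$ coincide in $N^{(k)}$, for large $k$, at times arbitrarily close to both ends of that edge. Routes that cross at an $X$-vertex have opposite orders at the two ends of their common time interval. These are terminal times, at which $N^{(k)}$ has vertices, so the routes also meet in $N^{(k)}$. Finally, a vertex common to two routes of $N^{(k)}$ converges to a common point of their traces.

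Pairwise intersections are connected. Hence there is exactly one junction near each leaf and each $Y$-vertex. Near an $X$-vertex, the two groups share either one point or one arc, which we call a \emph{stem}. There are no other junctions. Thus every feasible drawn network of cost $I_*+\delta$, with $\delta$ small, has this form, and it remains to bound the stems.

Subtract $\Lambda_e$ from the cost of each edge on the arc corresponding to $e$, and subtract $\Lambda_{J_1\cup J_2}$ on a stem. Adding the vector of a stem to the next arc of each of its two groups gives a deformation of $N_*$. By \eqref{eq:lagrange}, the subtracted terms therefore sum to at least $I_*$. So the nonnegative remainders sum to at most $\delta$. By \eqref{eq:merge} and the disjointness of $J_1$ and $J_2$, the remainder on a piece of a stem is $D_J(z)+c\tau$ for some $c>0$. Hence $\tau=O(\delta)$, and \eqref{eq:coercive} gives $z=O(\delta)$.
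\end{proof}

\subsection{The constants}

Since $\kappa_v(S)$ depends only on the type of $v$, we can compute its limit from \eqref{eq:preK} in any convenient problem. Optimality will be checked as follows. If intervals $J_1,\dots,J_n$ have disjoint interiors, then every network satisfies
\begin{equation}\label{eq:calib}
I(N)\ge\sum_f\sum_{i:\,f\in i}\Lambda_{J_i}(z_f)=\sum_i\Lambda_{J_i}(q_i-p_i,W_i(N)).
\end{equation}
Equality holds exactly when the interval of each edge is the union of the $J_i$ over its routes.

\begin{proof}[Proof of Theorem~\ref{thm:regular} and Corollary~\ref{cor:cross}]
The first claim of the theorem is Lemma~\ref{lem:reg}.

\smallskip\noindent\emph{Leaves.}
For $n=1$, the straight segment is the unique optimum by \eqref{eq:calib}, and $\cZ=(2\pi m^2\tau)^{-1}$. Comparing \eqref{eq:preK} with the Tracy--Widom tail shows that the product of the constants at its two leaves tends to $1$. Rotation by a half-turn exchanges the two local problems \eqref{eq:psi}, so the constants are equal. Each therefore tends to $1$.

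\smallskip\noindent\emph{$Y$-vertices.}
By \eqref{eq:lagrange} and \eqref{eq:merge}, the intervals at a $Y$-vertex are adjacent intervals $J_1,J_2$ and their union. Put $m=m_1+m_2$. Consider the network which starts at the origin, follows a trunk with interval $J_1\cup J_2$ for time $1-s$, and then follows two branches with intervals $J_1,J_2$ for time $s$. Let $a_1,a_2$ be its route weights.

This network is optimal by \eqref{eq:calib}. In any other optimum, the routes move apart at a fixed speed whenever they do not share an edge. So they separate only once, at time $1-s$, and (N2) holds. The multipliers are $m_1,m_2$.

Apply Lemma~\ref{lem:two}(a) with $\tau=T$. The parameters are
\[
d=\tfrac12smT,\qquad\bar r_1=\tfrac12(m-sm_2),\qquad\bar r_2=\tfrac12(m-sm_1).
\]
For small $s$ the lemma applies, and its error is exponentially smaller than $e^{-TI_*}$. Minus the exponent of $\Psi\varphi_{2d}$ is convex in $(k_1,k_2)$. At the corner of the quadrant it has value $TI_*$ and gradient $(m_1,m_2)$. Hence
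\[
\Pp(A_T)\sim\frac{T^{-3/2}e^{-TI_*}}{m_1m_2}\cdot\frac Ym,\qquad Y=\varphi_{sm}(0)\,\varphi_{m-sm_1}(0)\,\varphi_{m-sm_2}(0).
\]

On $\{W=0\}$, a deformation is determined by the change $z$ of the trunk vector, and both branch vectors change by $-z$. Use as coordinates the values $P_\xi(z)$ at the three endpoints of $J_1$ and $J_2$. The Jacobian is a Vandermonde determinant equal to $2m_1m_2m$. Each coordinate appears in two of the Gaussian factors in \eqref{eq:g}, and the sums of their variances are $m-sm_2$, $sm$ and $m-sm_1$. Thus
\[
\cZ=\frac1{m_1m_2m}\cdot\frac{Y}{2m_1m_2m}.
\]
Comparison with \eqref{eq:preK} gives $\kappa_v(S)\to2m_1^2m_2^2m$. The rotated problem has the same probability and the same $\cZ$, so a merging vertex has the same constant.

\smallskip\noindent\emph{$X$-vertices.}
Consider data as in Corollary~\ref{cor:cross}. A union of two or more of the $J_i$ is not an interval. So \eqref{eq:calib} shows that the straight segments form the unique optimum. This network is regular, with $\theta_i=m_i$ and $E=n+2V$.

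At a crossing of routes $i$ and $j$, use as coordinates $P_i^\pm$ and $P_j^\pm$, evaluated on the displacement of the vertex and the accumulated weight increment of the respective route. The Jacobian is $4m_im_j|\nu_i-\nu_j|$. The Gaussian factors convolve along each route, and each crossing adds one factor $1/m_i$ and one factor $1/m_j$. With $\tau_i$ the duration of route $i$, this gives
\begin{equation}\label{eq:Zcross}
\cZ=\prod_i\frac1{2\pi m_i^2\tau_i}\prod_{\text{crossings}}\frac1{4m_i^2m_j^2|\nu_i-\nu_j|}.
\end{equation}

Now take $n=2$, with two routes that cross in the time interval $[0,1]$ and both span it. By \eqref{eq:shift} and Lemma~\ref{lem:two}(b), with $\alpha=|\nu_1-\nu_2|$ and $\bar r_j=m_j/2$, the ratio of $\Pp(A_T)$ to the product of the one-point tails tends to $\Theta_{12}$. Together with \eqref{eq:preK} and \eqref{eq:Zcross}, this gives the constant at an $X$-vertex and completes the proof of the theorem. Substituting this constant and \eqref{eq:Zcross} into Theorem~\ref{thm:sharp} proves the corollary.
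\end{proof}

\subsection{The coalescence transition}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
Put $s=2d/\theta=(1-\theta^{-2})/2$. Let $N_H$ have a trunk from $(0,s)$ to $(0,1-s)$ with interval $[-\theta,\theta]$, and four legs that join it to the terminals. Legs moving right have interval $[0,\theta]$, and legs moving left have interval $[-\theta,0]$. The legs have weight zero, so each route has weight $\theta^2(1-2s)=1$. Condition (N1) holds with both multipliers equal to $\theta$, and
\[
I(N_H)=\tfrac43\theta^3(1-2s)+\tfrac23\theta^3s=\theta+\theta^3/3 .
\]

Suppose that the routes of a feasible network have a common vertex. Apply \eqref{eq:calib} with the intervals of the incoming legs before the first such vertex, and with those of the outgoing legs after it. Both pairs of intervals have union $[-\theta,\theta]$, and all four have length $\theta$. So the sum does not depend on the position of that vertex, and it is at least $I(N_H)$. Equality forces the routes to meet at $(0,s)$, and then to separate as in the $Y$-problem above. Thus it forces the traces of $N_H$.

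If the routes have no common vertex, the cost is at least $8/3$, with equality only for two vertical segments. Hence the optimum is unique and regular whenever $\theta+\theta^3/3\ne8/3$. The statements about the geodesics follow from Proposition~\ref{prop:loc}, and the case $d>d_c$ follows from Theorems~\ref{thm:sharp} and~\ref{thm:regular}.

For $d<d_c$ we have $V=2$, $E=5$ and $\kappa=(4\theta^5)^2$. Use as coordinates the four values $P_e^\pm$ on the incoming legs and the values $P_{-\theta},P_0,P_\theta$ on the trunk. The Jacobian is $(4\theta^3)^2$, and $\prod_em_e=2\theta^5$.

Let $x$ be the difference of the weight increments of the two incoming legs. The three values of $P_\theta$ that occur in $g$ sum to $\pm x$, and so do the three values of $P_{-\theta}$. In both cases the total variance is $2\theta(1-s)$. The values of $P_0$ on the incoming legs differ by $\pm x$, as do those on the outgoing legs, with total variance $2\theta s$ in both cases. Therefore
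\[
\kappa\cZ=\frac1{2\theta}\int_\R\varphi_{2\theta s}(x)^2\varphi_{2\theta(1-s)}(x)^2\,dx=\frac1{8\pi^{3/2}\theta\sqrt{8\theta^3s(1-s)}} .
\]
Divide by $\theta^2$ and use $4s(1-s)=1-\theta^{-4}$ to obtain the stated constant.
\end{proof}

\end{document}
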